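\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\B}{{\mathcal B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Pointwise limit theorems in $L^1$]
{Pointwise limit theorems in $L^1$ for hyperbounded\\ and strongly mixing Markov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov operator $P$ with invariant probability $\mu$ satisfies {\it Doeblin's condition in the mean} if, for some $m$, the position at time $m$ in a fine partition cannot be predicted from the initial state with probability close to one. Ergodic hyperbounded, $L^2$-quasi-compact, Harris recurrent and strongly ($\alpha$-) mixing operators all have this property.

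We prove that such an ergodic $P$ has a finite period $d$, and that $P^{nd}f$ converges a.e.\ for every $f\in L^1$. This solves a problem of Cohen and Lin on hyperbounded operators. The condition is necessary and sufficient for a.e.\ convergence to hold for all summable perturbations of orbits. For $L^2$-quasi-compact $P$ we prove weak type $(1,1)$ maximal and $r$-variation inequalities, for all $r>1$.

As applications, we obtain $L^1$ pointwise theorems for the convolution powers of every Rajchman probability on the circle, and for spherical averages in every strongly ergodic action of a free group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P(x,A)$ is a transition probability which leaves invariant the probability $\mu$ on $(S,\Sigma)$. The corresponding {\it bi-stochastic} Markov operator $Pf(x)=\int f(y)P(x,dy)$ contracts every $L^p(\mu)$, and is {\it ergodic} if its only invariant functions are the constants. Functions are real valued, and sets are taken modulo $\mu$. We write $Ef=\int f\,d\mu$ and $\mu^2=\mu\times\mu$, and denote by $(\xi_n)$ the stationary chain. The norm of $T:L^p\to L^q$ is $\|T\|_{p\to q}$, or $\|T\|_p$ when $p=q$.

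We call $P$ {\it hyperbounded} if $\|P\|_{p\to q}<\infty$ for some $1<p<q<\infty$, and {\it $L^2$-quasi-compact} if $\|P^n-K\|_2<1$ for some $n$ and some compact $K$. An ergodic $P$ is {\it Harris recurrent} if some power dominates a non-zero positive integral operator. Finally, $P$ is {\it strongly mixing} if
$$
\alpha_n:=\|P^n-E\|_{\infty\to1}\longrightarrow0 ;
$$
this is equivalent to $\alpha$-mixing of the chain \cite[p.~200]{R}.

A {\it cycle} of length $d\ge1$ is a partition $A_0,\dots,A_{d-1}$ of $S$ with $P1_{A_\ell}=1_{A_{\ell+1}}$, indices being taken modulo $d$. The conditional expectation with respect to the cycle is $E_df=d\sum_\ell(\int_{A_\ell}f\,d\mu)1_{A_\ell}$.
\smallskip

Using a theorem of Gl\"uck \cite{G}, Cohen and Lin showed that hyperbounded Markov operators are $L^2$-quasi-compact, and obtained the following limit theorem \cite[Proposition 3.12, Theorems 4.11 and 4.12]{CL}.

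\begin{theo}\label{cl}
An ergodic $L^2$-quasi-compact $P$ has a cycle, whose length $d$ is its {\rm period}, such that $\|P^{nd}-E_d\|_p\to0$ exponentially fast for $1<p<\infty$. If $f\in L^p$ with $p>1$ and $E_df=0$, then $P^nf\to0$ a.e.
\end{theo}

They asked \cite[Problem 1]{CL} whether, for hyperbounded $P$, the last assertion holds for $p=1$. For Harris recurrent operators a.e.\ convergence on $L^1$ is due to Horowitz \cite{H}, but hyperbounded operators need not be Harris recurrent \cite[Theorem 6.2]{CL}. For convolutions on the circle, Conze and Lin \cite{CoL} treat $p>1$, and the recent paper \cite[Section 3]{CL2} obtains convergence on $L^1$ when some convolution power is non-singular. Ornstein \cite{O} showed that convergence on $L^1$ may fail even for self-adjoint operators.

We answer the question positively. The proof needs no kernel, no spectral gap and no rate of mixing, but only the following condition.
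\smallskip

{\bf Definition.} The {\it mesh} of a finite measurable partition $\B$ is $\max_{B\in\B}\mu(B)$. We say that $P$ satisfies {\it Doeblin's condition in the mean} if there are $m\ge1$ and $\varepsilon>0$ such that every finite partition $\B$ of mesh at most $\varepsilon$ satisfies
\begin{equation}\label{D}
\int\max_{B\in\B}P^m1_B\,d\mu\le1-\varepsilon .
\end{equation}

Doeblin's classical condition requires this bound for the integrand, at every point.
\smallskip

{\bf Definition.} A sequence $u=(u_n)_{n\ge0}$ in $L^1$ is a {\it quasi-orbit} of $P$ if
$$
\|u\|:=\|u_0\|_1+\sum_{n=1}^\infty\|u_n-Pu_{n-1}\|_1<\infty .
$$

An orbit $u_n=P^nf$ is a quasi-orbit, with $\|u\|=\|f\|_1$. Our main result is the following.

\begin{theo}\label{main}
For an ergodic bi-stochastic $P$ the following are equivalent.

(i) $P$ satisfies Doeblin's condition in the mean.

(ii) $P$ has a cycle $A_0,\dots,A_{d-1}$ such that $\|P^{nd}-E_d\|_{\infty\to1}\to0$.

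(iii) There is $k\ge1$ such that $(u_{nk})_{n\ge0}$ converges a.e.\ for every quasi-orbit $u$.

\noindent
These conditions hold if $P$ is hyperbounded, $L^2$-quasi-compact, Harris recurrent or strongly mixing. They imply that for every $f\in L^1$ and $0\le j<d$,
\begin{equation}\label{limit}
\lim_{n\to\infty}P^{nd+j}f=d\sum_{\ell=0}^{d-1}\Big(\int_{A_\ell}f\,d\mu\Big)1_{A_{\ell+j}}\qquad\text{a.e.},
\end{equation}
and that for every $r>1$ and every $\ell$,
\begin{equation}\label{series}
\sum_{n=0}^\infty|P^nf(x)-P^nf(y)|^r<\infty\qquad\text{for a.e. }(x,y)\in A_\ell\times A_\ell .
\end{equation}
\end{theo}

The proof occupies Sections 2--4. Its core is an inequality valid for every bi-stochastic operator, Theorem \ref{key}. In Section 5 we prove weak type inequalities in the setting of Theorem \ref{cl}, and show that \eqref{series} may fail for $r=1$ when $P$ is hyperbounded. Section 6 contains the applications.

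\section{Pointwise convergence for strongly mixing Markov operators}

For a quasi-orbit put $h_0=u_0$ and $h_n=u_n-Pu_{n-1}$. Then
\begin{equation}\label{duhamel}
u_n=\sum_{t=0}^nP^{n-t}h_t,\qquad \|u_n\|_1\le\|u\|,\qquad
\sum_{n=0}^\infty\|u_{n+m}-P^mu_n\|_1\le m\|u\| .
\end{equation}
If $P^n\to E$ strongly in $L^1$, the first formula shows that $u_n$ converges in $L^1$ to the constant $\sum_tEh_t$.

We shall regard a long piece of a quasi-orbit as a single $\ell^r$-valued function. The operator $P^m$ essentially shifts its coordinates, so the mean of its norm drops by a bounded amount. By convexity, the direction of the vector is then almost preserved along the chain wherever the norm is large. Strong mixing allows this only on a small set.

Fix $1<r<\infty$, let $|\cdot|_r$ be the $\ell^r$-norm on $\mathbb R^N$, and write $a^{[s]}=|a|^s\,{\rm sign}\,a$. The duality map and the Mazur map are defined by $J0=M0=0$ and
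$$
Jv=|v|_r^{1-r}\big(v_i^{[r-1]}\big)_i\,,\qquad Mv=|v|_r^{-r/2}\big(v_i^{[r/2]}\big)_i\qquad(v\ne0).
$$
Thus $\la Jv,v\ra=|v|_r$, $\ |\la Jw,v\ra|\le|v|_r$, and $|Mv|_2=1$ for $v\ne0$. We need a standard form of the uniform convexity of $\ell^r$.

\begin{lem}\label{convex}
There is a constant $c_r$, independent of $N$, such that
$$
0\le|v|_r\big(1-\la Mw,Mv\ra\big)\le c_r\big(|v|_r-\la Jw,v\ra\big),\qquad v,w\in\mathbb R^N.
$$
\end{lem}
\begin{proof}
There is $C\ge2$ such that for all real $a,b$,
$$
\big(a^{[r/2]}-b^{[r/2]}\big)^2\le C\big(|a|^r+(r-1)|b|^r-rab^{[r-1]}\big).
$$
Indeed, this is clear for $b=0$, and otherwise we may scale to $b=1$. The bracket on the right is then positive for $a\ne1$, by strict convexity. The left side divided by this bracket tends to $r/(2r-2)$ as $a\to1$ and to $1$ as $|a|\to\infty$, so it is bounded.

For $|v|_r=|w|_r=1$, summation over the coordinates gives $2(1-\la Mw,Mv\ra)\le Cr(1-\la Jw,v\ra)$. The lemma follows by homogeneity, with $c_r=Cr/2\ge1$; the cases $v=0$ and $w=0$ are trivial.
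\end{proof}

We also use Grothendieck's inequality (see \cite{P}): there is an absolute constant $K_G$ such that if $T:L^\infty\to L^1$ is bounded, and $U,V$ are measurable with values in the Euclidean unit ball of $\mathbb R^N$, then
\begin{equation}\label{groth}
\Big|\int\la U,TV\ra\Big|\le K_G\|T\|_{\infty\to1},
\end{equation}
with $T$ acting coordinatewise. For simple $U,V$ with level sets $B_i,B'_j$ this is the usual inequality for the matrix $(\int_{B_i}T1_{B'_j})$. The general case follows by uniform approximation.

\begin{theo}\label{key}
Let $u$ be a quasi-orbit of a bi-stochastic $P$, and let $1<r<\infty$. Then for every $m\ge1$ and $\lambda>0$,
\begin{equation}\label{keyineq}
\mu^2\Big\{(x,y):\sum_{n=0}^\infty|u_n(x)-u_n(y)|^r>\lambda^r\Big\}\le\frac{4c_rm\|u\|}{\lambda}+2K_G\alpha_m .
\end{equation}
\end{theo}
\begin{proof}
Let $Q=P^m\otimes P^m$ on $(S\times S,\mu^2)$. We have
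$$
Q-E\otimes E=\big((P^m-E)\otimes I\big)(I\otimes P^m)+\big(I\otimes(P^m-E)\big)(E\otimes I),
$$
so Fubini's theorem gives $\|Q-E\otimes E\|_{\infty\to1}\le2\alpha_m$.

Put $w_n(x,y)=u_n(x)-u_n(y)$. Fix $N$, and define
$$
G=(w_0,\dots,w_{N-1}),\qquad H=(w_m,\dots,w_{m+N-1}).
$$
By \eqref{duhamel} and the inequality $|G|_r\le|H|_r+\sum_{n<m}|w_n|$,
$$
\int|QG-H|_r\,d\mu^2\le2m\|u\|,\qquad\int|G|_r\,d\mu^2\le\int|H|_r\,d\mu^2+2m\|u\| .
$$
Let $Z$ have distribution $\mu^2$, and let $Z'$ be obtained from $Z$ by one step of $Q$. Then $Z'$ also has distribution $\mu^2$. Since $\la JH,QG\ra\ge|H|_r-|QG-H|_r$,
$$
\EE\big[|G(Z')|_r-\la JH(Z),G(Z')\ra\big]=\int\big(|G|_r-\la JH,QG\ra\big)d\mu^2\le4m\|u\| .
$$
Lemma \ref{convex} now yields
$$
\EE\Big[|G(Z')|_r\big(1-\la MH(Z),MG(Z')\ra\big)\Big]\le4c_rm\|u\|,
$$
with a non-negative integrand. Put $D=\{|G|_r>\lambda\}$ and $V=1_D\,MG$. Restricting the expectation to $\{Z'\in D\}$ and dividing by $\lambda$, we obtain
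$$
\mu^2(D)-\int\la MH,QV\ra\,d\mu^2\le4c_rm\|u\|/\lambda .
$$
Since $V(y,x)=-V(x,y)$, we have $(E\otimes E)V=0$. By \eqref{groth} with $T=Q-E\otimes E$, the last integral is therefore at most $2K_G\alpha_m$. Letting $N\to\infty$ gives \eqref{keyineq}.
\end{proof}

\begin{cor}\label{mixing}
If $P$ is strongly mixing, then every quasi-orbit converges a.e.\ to the constant $\lim_nEu_n$, and $\sum_n|u_n(x)-u_n(y)|^r<\infty$ $\ \mu^2$-a.e.\ for every $r>1$. In particular, $P^nf\to Ef$ a.e.\ for every $f\in L^1$.
\end{cor}
\begin{proof}
Letting $\lambda\to\infty$ and then $m\to\infty$ in \eqref{keyineq}, we see that the series converges a.e. By Fubini's theorem there is $y$ with $u_n(x)-u_n(y)\to0$ for a.e.\ $x$. Strong mixing implies $P^n\to E$ strongly in $L^1$, so $u_n$ tends in measure to $c=\lim Eu_n$. Hence $u_n(y)\to c$, and $u_n\to c$ a.e.
\end{proof}

{\bf Remark.} For bounded $f$, a.e.\ convergence of $P^nf$ is immediate when $\sum\alpha_n<\infty$. Without a rate, we know of no earlier proof even for bounded $f$.

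\section{Cyclic behavior under Doeblin's condition in the mean}

The sets $A$ such that $P^n1_A$ is an indicator for every $n$ form the {\it deterministic $\sigma$-algebra} $\Sigma_D$. A function $g\in L^2$ is $\Sigma_D$-measurable if and only if $\|P^ng\|_2=\|g\|_2$ for all $n$; see \cite[p.~106]{R} and \cite[Section 4]{CL}. The next lemma follows Foguel's method, as presented in \cite{CL}.

\begin{lem}\label{cycle}
If $P$ is ergodic and satisfies Doeblin's condition in the mean, then $\Sigma_D$ is generated by a cycle.
\end{lem}
\begin{proof}
For $A\in\Sigma_D$ define $\tau A\in\Sigma_D$ by $P1_A=1_{\tau A}$. The map $\tau$ preserves measure and inclusion. For a partition $\B\subset\Sigma_D$ the integral in \eqref{D} equals 1, so $\Sigma_D$ contains no partition of mesh at most $\varepsilon$. Hence $\Sigma_D$ has an atom $A$.

By the mean ergodic theorem there is a least $d\ge1$ with $\mu(A\cap\tau^dA)>0$, and then $\tau^dA=A$. Put $A_j=\tau^jA$. For $0\le i<j<d$, the set $\tau^{d-j}(A_i\cap A_j)$ is contained in the null set $A_{d-j+i}\cap A$, so $A_i\cap A_j$ is null. The union of the $A_j$ is invariant, and thus equals $S$. Finally, $\tau^{d-j}$ maps a $\Sigma_D$-subset of $A_j$ to a $\Sigma_D$-subset of $A$ of the same measure, so $A_j$ is an atom.
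\end{proof}

When the norm convergence in Theorem \ref{main}(ii) fails, there are sets which move almost deterministically and are asymptotically independent of any given set.

\begin{lem}\label{sets}
Assume that $\Sigma_D$ is generated by a cycle $A_0,\dots,A_{d-1}$, and that $\|P^{nd}-E_d\|_{\infty\to1}\not\to0$. Then there are $p\in(0,1)$ and sets $C_t^k$ $(t\ge0,\ k\ge1)$ such that for every $t$, as $k\to\infty$,
\begin{equation}\label{C}
\|P1_{C_t^k}-1_{C_{t+1}^k}\|_1\to0\qquad\text{and}\qquad1_{C_t^k}\to p\ \text{ weakly in }L^2 .
\end{equation}
\end{lem}
\begin{proof}
The norms $\|P^{nd}-E_d\|_{\infty\to1}$ are non-increasing, hence bounded away from 0. Split the functions $\frac12(f-E_df)$, $|f|\le1$, into their restrictions to the $A_\ell$. After renumbering the cycle, we find $\delta>0$ and, for infinitely many $k$, functions $f_k$ with
$$
|f_k|\le1_{A_0},\qquad Ef_k=0,\qquad\|P^{dk^2}f_k\|_1\ge\delta .
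$$
The numbers $\|P^nf_k\|_2^2\in[0,1]$ are non-increasing in $n$. Hence for some $0\le j<k$ the functions $g_t=P^{jdk+t}f_k$ satisfy $\|g_0\|_2^2-\|g_{dk}\|_2^2\le1/k$. Thus for $t<k$,
\begin{equation}\label{flat}
\EE\big(g_t(\xi_1)-g_{t+1}(\xi_0)\big)^2=\|g_t\|_2^2-\|g_{t+1}\|_2^2\le1/k .
\end{equation}
For any sets $B,B'$ we have
\begin{equation}\label{dual}
\|P1_B-1_{B'}\|_1=\EE|1_B(\xi_1)-1_{B'}(\xi_0)|=\|1_B-P^*1_{B'}\|_1,
\end{equation}
since all three equal $\mu(B)+\mu(B')-2\int_{B'}P1_B\,d\mu$. By \eqref{flat}, \eqref{dual} and the identity $\int|1_{\{a>s\}}-1_{\{b>s\}}|\,ds=|a-b|$,
$$
\int_0^{\delta/4}\sum_{t<k}2^{-t}\big\|P1_{\{g_t>s\}}-1_{\{g_{t+1}>s\}}\big\|_1\,ds\le\frac2{\sqrt k}\,.
$$
We can therefore choose $s_k\in(0,\delta/4)$ so that the sets $B_t^k=\{g_t>s_k\}\subset A_t$ satisfy $\|P1_{B^k_t}-1_{B^k_{t+1}}\|_1\to0$ for every $t$. Since $Eg_0^+=Eg_0^-\ge\delta/2$ and $|g_0|\le1_{A_0}$, both $B_0^k$ and $A_0\setminus B_0^k$ have measure at least $\delta/4$.

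Pass to a subsequence along which $1_{B_t^k}$ converges weakly for every $t$, say to $a_t$. Then $Pa_t=a_{t+1}$, and $P^*a_{t+1}=a_t$ by \eqref{dual}. Hence $\|a_{t+1}\|_2^2=\la a_t,P^*a_{t+1}\ra=\|a_t\|_2^2$, so $a_0$ is $\Sigma_D$-measurable. It follows that $a_0=p1_{A_0}$ with $0<p<1$, and $a_t=p1_{A_t}$. The disjoint unions $C_t^k=B_t^k\cup\dots\cup B_{t+d-1}^k$ satisfy \eqref{C}.
\end{proof}

\begin{prop}\label{equiv}
For ergodic $P$, conditions (i) and (ii) of Theorem \ref{main} are equivalent.
\end{prop}
\begin{proof}
Assume (i), with constants $m,\varepsilon$, and suppose that (ii) fails. Lemmas \ref{cycle} and \ref{sets} give sets satisfying \eqref{C}. Put $\Delta(\B)=1-\int\max_{B\in\B}P^m1_B\,d\mu$. Since $1_{B\cap C}\ge1_B+1_C-1$, the common refinement of two partitions satisfies $\Delta(\B\vee\mathcal C)\le\Delta(\B)+\Delta(\mathcal C)$. For $\mathcal C_k=\{C_0^k,S\setminus C_0^k\}$ and any fixed $\B$, \eqref{C} gives
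$$
\Delta(\mathcal C_k)\le\|P^m1_{C_0^k}-1_{C_m^k}\|_1\to0,\qquad
{\rm mesh}(\B\vee\mathcal C_k)\to\max\{p,1-p\}\,{\rm mesh}(\B).
$$
Starting from $\{S\}$ and refining finitely many times, each time with $k$ large enough, we reach a partition with mesh at most $\varepsilon$ and $\Delta<\varepsilon$. This contradicts \eqref{D}.

Assume (ii), and choose $m=nd$ so that $T=P^m-E_d$ has $\|T\|_{\infty\to1}\le\frac12$. At each point, $\max_B|T1_B|$ is at most the average of $|\sum_B\pm T1_B|$ over all choices of signs. Since $E_d1_B\le d\mu(B)$, the integral in \eqref{D} is at most $\frac12+d\varepsilon$. So (i) holds with $\varepsilon=1/(2d+2)$.
\end{proof}

\begin{prop}\label{classes}
An ergodic $P$ which is hyperbounded, $L^2$-quasi-compact, Harris recurrent or strongly mixing satisfies Doeblin's condition in the mean.
\end{prop}
\begin{proof}
Let $\B$ have mesh at most $\varepsilon$. If $P$ maps $L^p$ to $L^q$, $p<q$, then
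$$
\int\max_BP1_B\,d\mu\le\Big(\sum_B\|P1_B\|_q^q\Big)^{1/q}\le\|P\|_{p\to q}\,\varepsilon^{1/p-1/q}.
$$
If $P^m$ dominates an integral operator with non-zero kernel $\kappa\ge0$, we may assume $\kappa\le1$. Then $P^m1_{S\setminus B}(x)\ge\int\kappa(x,y)d\mu(y)-\varepsilon$, so the integral in \eqref{D} is at most $1-\int\kappa\,d\mu^2+\varepsilon$. In both cases \eqref{D} holds for small $\varepsilon$. In the other two cases (ii) holds, by Theorem \ref{cl} or by definition.
\end{proof}

{\bf Remarks.} 1. Proposition \ref{equiv} is related to Rosenblatt's work \cite{R2}, and to Bradley's theorem that an ergodic aperiodic stationary chain is $\alpha$-mixing once one of its mixing coefficients is below the maximal value $\frac14$ (see \cite{Br}). Condition \eqref{D} does not presuppose aperiodicity.

2. Testing $P$ on $1_{A_0}$ gives $\|P\|_{p\to q}\ge d^{1/p-1/q}$. Hence for any $p<q$, an ergodic $P$ with $\|P\|_{p\to q}<2^{1/p-1/q}$ is aperiodic. This observation, which needs only Theorem \ref{cl}, answers \cite[Problem 2]{CL}.

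\section{Necessity of the condition}

The construction in this section uses Ornstein's idea of a time delay \cite{O}, in the iterative form given to it by Tao \cite{T}. They build a special operator by gluing copies of a space. Here the operator is given, and the sets of Lemma \ref{sets} play the role of the copies.

\begin{prop}\label{diverge}
Assume that $P^n\to E$ strongly in $L^1$, and that $P$ is not strongly mixing. Then there is a quasi-orbit with $0\le u_n\le1$ which diverges a.e.
\end{prop}
\begin{proof}
Strong convergence makes $\Sigma_D$ trivial, so Lemma \ref{sets} applies with $d=1$. An {\it input} is a sequence $h=(h_t)_{t\ge0}$ of bounded non-negative functions, only finitely many of them non-zero. Put
$$
|h|=\sum_tEh_t,\qquad U_nh=\sum_{t\le n}P^{n-t}h_t,\qquad\gamma(h)=\int\big(1-\sup_nU_nh\big)^+d\mu .
$$
Then $U_nh\to|h|$ in $L^1$. Call $a$ {\it attainable} if for every $\eta>0$ there is an input with $\big||h|-a\big|<\eta$ and $\gamma(h)<\eta$. The input $(1,0,0,\dots)$ shows that 1 is attainable.
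\smallskip

{\it Claim: If $a\in(0,1]$ is attainable, so is $a-p(1-p)a^2$.}
\smallskip

Take $\eta$ with $p(a+\eta)+\eta<1$, and a corresponding input $h$. Choose $N$ with $\int(1-\max_{n\le N}U_nh)^+d\mu<\eta$. Put $h'_t=1_{C_t^k}h_t$ and $h''_t=h_t-h'_t$. For bounded $g$ and any sets $C,C'$ we have
$$
|P(1_Cg)-1_{C'}Pg|\le\|g\|_\infty|P1_C-1_{C'}|,
$$
as is seen separately on $C'$ and on its complement. By \eqref{C} and induction on $n$, it follows that $\|U_nh'-1_{C_n^k}U_nh\|_1\to0$ as $k\to\infty$. Also $|h'|\to p|h|$. Fix $k$ so that, with $b=|h'|$,
$$
\big|b-p|h|\big|<\eta,\qquad\sum_{n\le N}\|U_nh'-1_{C_n^k}U_nh\|_1<\eta .
$$
In particular $b<1$. Then fix $L$ with $\sum_{n\le N}\|U_{L+n}h'-b\|_1<\eta$, and define a new input
$$
\tilde h_t=h'_t+(1-b)h''_{t-L}\qquad(h''_t=0\text{ for }t<0).
$$
The function $e=\sum_{n\le N}\big(|U_nh'-1_{C_n^k}U_nh|+|U_{L+n}h'-b|\big)$ has integral less than $2\eta$. For $n\le N$ we have
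\begin{align*}
1-U_n\tilde h&\le1-U_nh+e&&\text{on }C_n^k,\\
1-U_{L+n}\tilde h&\le(1-b)(1-U_nh)+e&&\text{off }C_n^k,
\end{align*}
the second because $U_{L+n}\tilde h=U_{L+n}h'+(1-b)(U_nh-U_nh')$. Hence $\gamma(\tilde h)<3\eta$. Moreover, $|\tilde h|=|h|-b(|h|-b)$, which tends to $a-p(1-p)a^2$ as $\eta\to0$. This proves the claim.
\smallskip

Iterating the claim gives attainable numbers which decrease to 0. So for $i\ge2$ there are inputs $h^i$ with $|h^i|<4^{-i}$ and $\gamma(h^i)<2^{-i}$. Put $v_n=\sum_{i\ge2}2^iU_nh^i$. Then $v_{n+1}\ge Pv_n$ and $Ev_n\le\frac12$, while $\sup_nv_n\ge2^{i-1}$ off a set of measure at most $2^{1-i}$. Thus $\limsup v_n=\infty$ a.e.

The functions $u_n=\min\{v_n,1\}$ also satisfy $u_{n+1}\ge Pu_n$, so $\|u\|=\lim Eu_n\le\frac12$. This quasi-orbit converges in $L^1$ to a constant not exceeding $\frac12$, but $\limsup u_n=1$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
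By Propositions \ref{equiv} and \ref{classes}, it remains to show that (ii) implies (iii), \eqref{limit} and \eqref{series}, and that (iii) implies (ii). For a cycle of length $d$ we have $P^d(x,A_\ell)=1$ a.e.\ on $A_\ell$. After a change on a null set, $P^d$ therefore restricts to a bi-stochastic operator $Q_\ell$ on $A_\ell$, with the normalized measure. The convergence in (ii) means that every $Q_\ell$ is strongly mixing.

Assume (ii), and let $u$ be a quasi-orbit of $P$. By \eqref{duhamel}, the restriction of $(u_{nd+j})_n$ to $A_\ell$ is a quasi-orbit of $Q_\ell$. Corollary \ref{mixing} gives (iii) with $k=d$, and gives \eqref{series} after summation over $j$. It also gives \eqref{limit}, since $\int_{A_{\ell+j}}P^jf\,d\mu=\int_{A_\ell}f\,d\mu$.

Assume (iii). Applying it to orbits of bounded functions, we see that $P^{nk}$ converges strongly in $L^1$. By the mean ergodic theorem, the limit is the conditional expectation on the $P^k$-invariant sets. For ergodic $P$ these sets are generated by a cycle whose length $d$ divides $k$ \cite[Proposition 4.2]{CL}. So the powers of $Q_\ell^{k/d}$ converge strongly to the expectation on $A_\ell$.

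If $(v_n)$ is a quasi-orbit of $Q_\ell^{k/d}$, extended by 0 to $S$, then $u_{nk+j}=P^jv_n$ $(0\le j<k)$ defines a quasi-orbit of $P$. Hence $v_n$ converges a.e. By Proposition \ref{diverge}, $Q_\ell^{k/d}$ is strongly mixing. So is $Q_\ell$, since its coefficients $\alpha_n$ are non-increasing.
\end{proof}

{\bf Remark.} In (iii), quasi-orbits cannot be replaced by orbits. Let $P=\frac13(U^{-1}+I+U)$, with $U$ induced by an irrational rotation. Then $P^nf\to Ef$ a.e.\ for every $f\in L^1$, by Bellow and Calder\'on \cite{BC}. Testing on characters shows that $\alpha_n\ge1$ for all $n$, so (ii) fails.

\section{Weak type inequalities for $L^2$-quasi-compact Markov operators}

For a real sequence $(a_n)$ define
$$
V_r(a_n)=\sup_n|a_n|+\sup_{n_0<\dots<n_I}\Big(\sum_{i=1}^I|a_{n_i}-a_{n_{i-1}}|^r\Big)^{1/r}.
$$
The next proof uses a version of the filling scheme (see \cite[Chapter 3]{K}) in place of a Calder\'on--Zygmund decomposition. Ouyang, Spector and Stockdale \cite{OSS} use partial balayage in a similar way for Riesz transforms.

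\begin{theo}\label{weak}
Let $P$ be ergodic and $L^2$-quasi-compact, with period $d$. For $1<r<\infty$ put $K_r=1+\sum_{n\ge0}\|P^{nd}-E_d\|_r$. Then for $f\in L^1$, $\ 0\le j<d$ and $\lambda>0$,
$$
\mu\{V_r(P^{nd+j}f)>\lambda\}\le15K_r\|f\|_1/\lambda .
$$
In particular, $\mu\{\sup_n|P^nf|>\lambda\}\le15dK_2\|f\|_1/\lambda$.
\end{theo}
\begin{proof}
$K_r$ is finite by Theorem \ref{cl}. Replacing $f$ by $P^jf$, we may assume $j=0$. Put $Q=P^d$ and fix $s>0$. Starting from $v_0=f$, define
$$
h_n=\max\{-s,\min\{v_n,s\}\},\qquad b_n=v_n-h_n,\qquad v_{n+1}=Qb_n .
$$
Since $|v_n|=|h_n|+|b_n|$, we have $\|v_{n+1}\|_1\le\|v_n\|_1-\|h_n\|_1$, so $\sum_n\|h_n\|_1\le\|f\|_1$. Where $b_n\ne0$ we have $|h_n|=s$. Hence $\Omega=\bigcup_n\{b_n\ne0\}$ has measure at most $\|f\|_1/s$.

By induction $Q^nf=b_n+\sum_{t\le n}Q^{n-t}h_t$. Thus, off $\Omega$,
\begin{equation}\label{split}
Q^nf=\sum_{t\le n}E_dh_t+g_n,\qquad\text{where }\ g_n=\sum_{t\le n}(Q^t-E_d)h_{n-t}\,.
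\end{equation}
Put $c=\sum_t|E_dh_t|$ and $g=(\sum_n|g_n|^r)^{1/r}$. Then $\|c\|_1\le\|f\|_1$, and the triangle inequality in $\ell^r(L^r)$ gives
$$
\|g\|_r^r\le K_r^r\sum_n\|h_n\|_r^r\le K_r^rs^{r-1}\|f\|_1 .
$$
So each of the sets $\{c>s\}$ and $\{g>K_rs\}$ has measure at most $\|f\|_1/s$. Off these two sets and $\Omega$, we have $V_r(Q^nf)\le2c+3g\le5K_rs$. Take $s=\lambda/(5K_r)$.
\end{proof}

{\bf Remark.} The linear dependence on $K_2$ is optimal. Let $P=\rho U+(1-\rho)E$, with $U$ an irrational rotation and $\rho=1-1/N$. Then $K_2=N+1$. For a short arc $I$ we have $\sup_nP^n1_I>1/e$ on $N$ disjoint translates of $I$.
\smallskip

The series \eqref{series} converges for every strongly mixing $P$. A weak type bound for it characterizes the spectral gap.

\begin{theo}\label{gap}
Let $P$ be bi-stochastic and $1<r<\infty$. Then $\|P^n-E\|_2\to0$ if and only if there is $C$ such that for all $f\in L^1$ and $\lambda>0$,
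$$
\mu^2\Big\{\sum_{n=0}^\infty|P^nf(x)-P^nf(y)|^r>\lambda^r\Big\}\le C\|f\|_1/\lambda .
$$
\end{theo}
\begin{proof}
If $\|P^n-E\|_2\to0$, then \eqref{split} holds with $d=1$. For $x,y\notin\Omega$ the series is then at most $(g(x)+g(y))^r$. Taking $s=\lambda/(2K_r)$ gives $C=8K_r$.

Conversely, the sublinear operator $W_Nf=(\sum_{n=1}^N|P^nf(x)-P^nf(y)|^r)^{1/r}$ has weak type $(1,1)$ constant at most $C$, and $L^\infty$ norm at most $2N^{1/r}$. By Jensen's inequality and the Marcinkiewicz theorem,
$$
N\|P^Nf-Ef\|_r^r\le\sum_{n=1}^N\|P^nf-Ef\|_r^r\le\|W_Nf\|_r^r\le C'N^{1-1/r}\|f\|_r^r,
$$
with $C'$ independent of $N$. Hence $\|P^N-E\|_r\to0$, and interpolation gives the same in $L^2$.
\end{proof}

We now show that the range $r>1$ in Theorem \ref{main} cannot be enlarged.
\medskip

{\bf Example 1.} {\it An aperiodic symmetric hyperbounded operator for which \eqref{series} fails with $r=1$}

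Let $\mu$ be the standard Gaussian product measure on $\mathbb R^{\mathbb N}$, and put $Pf(x)=\int f(\frac12x+\frac{\sqrt3}2z)\,d\mu(z)$. Then $\|P^n-E\|_2=2^{-n}$, and $P$ maps $L^2$ to $L^5$ by Nelson's theorem \cite{N}. For $j\in\mathbb Z$ let $e_j(t)=\exp(2^{-j}t-\frac124^{-j})$. The function $e_j(x_k)$ has integral 1, and $P$ maps it to $e_{j+1}(x_k)$.

The variables $W_k=\sum_{j\in\mathbb Z}|e_j(x_k)-e_j(y_k)|$ are finite, and i.i.d.\ under $\mu^2$. Their mean is infinite, since $\|e_j-1\|_1\to2$ as $j\to-\infty$. By the law of large numbers there are disjoint finite sets $I_i\subset\mathbb N$ such that the average of $W_k$ over $I_i$ exceeds $2^i$ with probability at least $1-2^{-i}$. Put $c_k=2^{-i}/|I_i|$ for $k\in I_i$, $i\ge1$, and $c_k=0$ otherwise. Then $\sum c_k=1$ and $\sum c_kW_k=\infty$ a.e.

Choose $J_k$ so that $R_k=\sum_{|j|>J_k}|e_j(x_k)-e_j(y_k)|$ exceeds $2^{-k}$ with probability less than $2^{-k}$. Then $\sum c_kR_k<\infty$ a.e. Choose $n_k\ge J_k$ so that the intervals $[n_k-J_k,n_k+J_k]$ are disjoint, and let $f(x)=\sum_kc_ke_{-n_k}(x_k)$. Then $f\in L^1$, and the triangle inequality on each of these intervals gives
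$$
\sum_n|P^nf(x)-P^nf(y)|\ge\sum_kc_k(W_k-R_k)-\sum_kc_kR_k=\infty\qquad\text{a.e.}
$$

\section{Markov operators defined by convolutions and by group actions}

\begin{cor}\label{circle}
Let $\nu$ be a probability on the circle $\mathbb T$ with $\rho:=\sup_{n\ne0}|\hat\nu(n)|<1$, and let $\mu$ be the Haar probability. Then for every $f\in L^1(\mathbb T)$ the convolution powers satisfy $\nu^n*f\to\int f\,d\mu$ a.e., and
$$
\mu\{\sup_n|\nu^n*f|>\lambda\}\le\frac{30\,\|f\|_1}{(1-\rho)\lambda}\,.
$$
\end{cor}
\begin{proof}
For $Pf=\nu*f$ we have $\|P^n-E\|_2=\rho^n$. Apply Theorems \ref{main} and \ref{weak}.
\end{proof}

{\bf Remark.} The hypothesis holds for all Rajchman probabilities and for all $L^p$-improving ones (see \cite{CL,CL2}). It covers the Cantor--Lebesgue measure and the Riesz products of \cite[Theorem 6.2]{CL}, all of whose powers are singular.
\medskip

{\it Application to strongly ergodic actions}
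\smallskip

A measure preserving action of a countable group $\Gamma$ on a probability space $(X,\pi)$ is {\it strongly ergodic} if $\pi(B_i)(1-\pi(B_i))\to0$ whenever $\pi(gB_i\triangle B_i)\to0$ for every $g\in\Gamma$. Actions with a spectral gap are strongly ergodic.

For sequences of finite-valued functions, write $\chi_i\approx\chi_i'$ if $\pi\{\chi_i\ne\chi'_i\}\to0$. Call $(\chi_i)$ {\it fine} if the mesh of the partition into level sets tends to 0. In a strongly ergodic action no fine sequence satisfies $\chi_i\circ g\approx\chi_i$ for all $g$ in a generating set, since unions of level sets would give almost invariant sets of measure tending to $\frac12$.

On the other hand, suppose that an operator $P$ fails Doeblin's condition in the mean. Then for each $m$ there are finite-valued $\varphi_i,\psi_i$ on $S$, with $(\psi_i)$ fine, such that
\begin{equation}\label{predict}
{\rm Prob}\{\varphi_i(\xi_0)\ne\psi_i(\xi_m)\}\to0 .
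\end{equation}
Here $\psi_i$ labels a partition violating \eqref{D} for $\varepsilon=1/i$, and $\varphi_i$ selects a cell attaining the maximum.

\begin{cor}
Let $\Gamma$ act strongly ergodically on $(X,\pi)$, and let $\nu$ be a probability on $\Gamma$ such that $\{gh^{-1}:\nu(g)\nu(h)>0\}$ generates $\Gamma$. Then $\sum_g\nu^n(g)f(gx)\to\int f\,d\pi$ a.e.\ for every $f\in L^1(\pi)$.
\end{cor}
\begin{proof}
Let $Pf(x)=\sum_g\nu(g)f(gx)$. If \eqref{predict} held with $m=1$, then $\psi_i\circ g\approx\psi_i\circ h$ whenever $\nu(g)\nu(h)>0$, contrary to strong ergodicity. Similarly, if $P1_A$ is an indicator, then $1_A\circ g=1_A\circ h$ for these $g,h$, so $A$ is trivial. Thus $P$ is ergodic, and Theorem \ref{main} applies with $d=1$.
\end{proof}

For the free group $F_k$, $2\le k<\infty$, let $\sigma_nf(x)$ be the average of $f(gx)$ over the reduced words $g$ of length $n$. A.e.\ convergence of $\sigma_{2n}f$ was proved by Nevo and Stein \cite{NS} for $f\in L^p$, $p>1$, and by Bufetov \cite{Bu} for $f\in L\log L$. Tao \cite{T} showed that it can fail for $f\in L^1$. The next result shows that no such counterexample is strongly ergodic.

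\begin{theo}\label{free}
If $F_k$ acts strongly ergodically on $(X,\pi)$, then $\sigma_{2n}f$ converges a.e.\ for every $f\in L^1(\pi)$.
\end{theo}
\begin{proof}
Let $\mathcal A$ be the set of the free generators and their inverses, with the uniform probability. On $S=X\times\mathcal A$ we use Bufetov's bi-stochastic operator \cite{Bu}
$$
PF(x,a)=\frac1{2k-1}\sum_{b\ne a^{-1}}F(ax,b).
$$
For $F(x,a)=f(x)$, the average of $P^nF(x,a)$ over $a$ is $\sigma_nf(x)$.

Suppose that \eqref{predict} holds with $m=2$. Then $\varphi_i(a^{-1}y,a)\approx\psi_i(by,c)$, as functions of $y$, whenever $b\ne a^{-1}$ and $c\ne b^{-1}$. Given $b,b'$, choose $a$ with $a^{-1}\notin\{b,b'\}$. We obtain
$$
\psi_i(by,c)\approx\psi_i(b'y,c')\qquad(c\ne b^{-1},\ c'\ne b'^{-1}).
$$
Taking $b=b'$ with $b^{-1}\notin\{c,c'\}$ shows that $\psi_i(\cdot,c)\approx\psi_i(\cdot,c')$ for all $c,c'$. Fix $s\in\mathcal A$ and put $\chi_i=\psi_i(\cdot,s)$. This sequence is fine, and $\chi_i(by)\approx\chi_i(b'y)$ for all $b,b'\in\mathcal A$. In particular, for $a,b\in\mathcal A$,
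\begin{equation}\label{even}
\chi_i(ax)\approx\chi_i(sx),\qquad\chi_i(bax)\approx\chi_i(x).
\end{equation}
So the unordered pairs $\{\chi_i(x),\chi_i(sx)\}$ form a fine sequence which is almost invariant under each $a\in\mathcal A$. This contradicts strong ergodicity. Hence $P$ satisfies Doeblin's condition in the mean.

If $B\in\Sigma_D$, the same computation applies, with a.e.\ equalities, to $\psi=1_B$ and $\varphi=P^21_B$. It gives $1_B(x,a)=\chi(x)$ with $\chi$ satisfying \eqref{even}, so $P^21_B=1_B$. If $P1_B=1_B$, then $\chi$ is $F_k$-invariant, hence constant. Thus $P$ is ergodic, and its cycles have length 1 or 2. By Theorem \ref{main}, $P^{2n}F$ converges a.e.\ for every $F\in L^1(S)$.
\end{proof}

{\bf Remark.} Bowen and Burton \cite[Section 10]{BB} noted that neither Tao's example nor their own for ${\rm PSL}_2(\mathbb R)$ has a spectral gap, and asked whether a gap restores the $L^1$ theorem for ${\rm PSL}_2(\mathbb R)$. Theorem \ref{free} settles the corresponding question for free groups. We do not treat ${\rm PSL}_2(\mathbb R)$.

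\end{document}
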